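\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal cooling of a levitated nanosphere by cold atoms through a lossy optical link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A levitated nanosphere in a cavity of modest finesse can be cooled by exchanging light with distant atoms, but optical loss limits the final temperature. We derive a lower bound on the phonon number that holds for every coolant, linear or nonlinear, and depends only on three optical efficiencies. We show that a Raman-driven atomic ensemble in a closed optical loop reaches this bound when recoil heating is slow compared with the trap frequency, and we solve the loop exactly at finite heating rate. The resulting limit lies below those of conventional sympathetic cooling, squeezed-light feedback, and passive optical loops. With $10\%$ loss in each direction and a finesse of 400, we calculate $0.034$ phonons for a 100 nm sphere and $0.087$ phonons for a 300 nm sphere.
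\end{abstract}

\maketitle

\section{Introduction}

The center-of-mass motion of levitated nanoparticles has now been cooled to about half a phonon, both with high-finesse cavities \cite{delic} and with measurement-based feedback \cite{magrini,tebbenjohanns}, and a librational mode has reached $0.04$ phonons \cite{dania}. A third approach couples a mechanical oscillator through light to cold atoms in another vacuum chamber \cite{vogell,jockel,bennett}. It needs neither resolved sidebands nor photodetection, and it connects the oscillator to a well-controlled quantum system. Ranjit, Montoya and Geraci \cite{ranjit} proposed this approach for silica spheres at room temperature. For a cavity finesse of 400 and a lossless link, they predicted $0.09$ and $0.41$ phonons for diameters of 100 nm and 300 nm.

Later work has extended the method to atomic spins \cite{vogell2,karg19,karg20,schmid} and has shown that loss in the link exposes the atoms to backaction noise, which raises the minimum phonon number substantially \cite{karg19}. All-optical loops have been developed in parallel \cite{hamerly,harwood,guo,ernzer,melo,fujimoto}. The closest to the present work is that of Guo and Gr\"oblacher \cite{guo}. They connect a broad optomechanical cavity through a lossy link to a narrow passive cavity, and find by numerical optimization that this can outperform measurement-based feedback. Each of these studies treats a particular family of controllers. Optimizing over quantum controllers is in general a nonconvex problem even when they are linear \cite{nurdin,fujimoto}, and to our knowledge the lowest phonon number that a given link allows has not been determined.

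In this paper we determine it and show how atoms can reach it. Let $\eta$ be the fraction of the sphere's heating that is caused by the optical mode of the link. Let $t_1$ and $t_2$ be the power transmissions toward the sphere and back. Then the lowest phonon number is
\be
n_*=\frac{\sqrt{1+\varepsilon}-1}{2},
\label{nstar}
\ee
where
\be
\varepsilon=\frac{(1-t_1)(1-\eta t_2)+t_1(1-\eta)(1-t_2)}{\eta t_2}.
\label{eps}
\ee
The numerator of $\varepsilon$ is the probability that at least two of three independent losses occur. If $1-\eta$, $1-t_1$ and $1-t_2$ all equal a small number $\ell$, then $n_*\simeq3\ell^2/4$, whereas the arrangement of Ref.~\cite{ranjit} cannot go below about $\ell/2$.

For the spheres, cavity, pressure and trap frequency of Ref.~\cite{ranjit}, with a standing-wave trap and $t_1=t_2=0.9$, we calculate $0.034$ and $0.087$ phonons. The larger sphere stays below $0.41$ phonons even when $60\%$ of the light is lost each way. All numbers below are evaluations of closed-form expressions.

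\section{Sympathetic cooling in a closed optical loop}
\label{scheme}

We consider a sphere of trap frequency $\omega$ at a node of a one-sided cavity whose linewidth far exceeds $\omega$. A resonant pump beam illuminates the sphere from the side, so that its motion scatters light into the otherwise empty cavity \cite{cs}. The cavity output travels to a second one-sided cavity of low finesse, which contains the atoms, and is reflected back. The length of the link is stabilized so that the round-trip phase at the pump frequency is $\pi$. This is the loop geometry of Ref.~\cite{guo}, with the passive resonator replaced by a driven atomic medium.

We first describe the sphere and the link without specifying the coolant. We set $\hbar=1$, write $a=(x+ip)/\sqrt2$ with $[x,p]=i$, and define $n=\av{a^\dagger a}$. A traveling field $c=(X_c+iP_c)/\sqrt2$ obeys $[X_c(t),P_c(t')]=i\delta(t-t')$. In vacuum each quadrature has symmetrized spectral density $1/2$.

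The coolant emits a field $b$, and the field reaching the sphere is $c=\sqrt{t_1}\,b+\sqrt{1-t_1}\,v_1$. The linearized equations in the bad-cavity limit are
\be
\dot x=\omega p,\qquad
\dot p=-\omega x+2\sqrt{\Gamma_L}\,X_c+2\sqrt{\Gamma_0}\,X_e ,
\label{model}
\ee
and the field returning to the coolant is
\be
d=\sqrt{t_2}\,\bigl(c+i\sqrt{2\Gamma_L}\,x\bigr)+\sqrt{1-t_2}\,v_2 .
\label{return}
\ee
Here $v_1$, $v_2$ and $e$ are independent vacuum fields. $\Gamma_L$ is the heating rate caused by vacuum noise in the link mode, and $\Gamma_0$ collects free-space photon recoil and gas collisions, so that $\eta=\Gamma_L/(\Gamma_L+\Gamma_0)$. Gas damping, of order $10^{-6}$ s$^{-1}$, is omitted. We take $0<t_1,t_2<1$.

It is convenient to define $r=\sqrt{t_1t_2}$ and the rates
\be
S=\frac{t_2\Gamma_L}{1-r^2},\qquad
D=\Gamma_0+\frac{(1-t_1)(1-t_2)}{1-r^2}\,\Gamma_L .
\label{SD}
\ee
Their ratio $D/S$ is the quantity $\varepsilon$ of Eq.~(\ref{eps}). The loss fields enter $d$ directly only through the normalized combination
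\be
w=\frac{\sqrt{t_2(1-t_1)}\,v_1+\sqrt{1-t_2}\,v_2}{\sqrt{1-r^2}} .
\ee
The orthogonal combination acts only as a force on the sphere, and we merge it with $e$ into one vacuum field $f$. Equations (\ref{model}) and (\ref{return}) become $\dot x=\omega p$ and
\begin{align}
\dot p={}&-\omega x+2\sqrt{t_1\Gamma_L}\,X_b\nonumber\\
&+2\sqrt S\,(1-t_1)X_w+2\sqrt D\,X_f,\label{pdot}\\
X_d={}&rX_b+\sqrt{1-r^2}\,X_w,\label{Xd}\\
P_d={}&rP_b+\sqrt{1-r^2}\,\bigl(P_w+2\sqrt S\,x\bigr).\label{Pd}
\end{align}

The atoms are prepared in one hyperfine state. Their weak collective excitations into a second state form a bosonic mode $s$. Two Raman beams, phase locked to the pump, couple this mode to the field $c_2$ of the second cavity in the manner of Ref.~\cite{dimer}:
\be
H=\Omega s^\dagger s+\frac{i\sqrt{\kappa_2}}{2}\bigl(L^\dagger c_2-c_2^\dagger L\bigr),
\ee
with $L=\mu_+s+\mu_-s^\dagger$. The two-photon detuning sets $\Omega$, and the two beams set the complex amplitudes $\mu_\pm$ independently. For a large linewidth $\kappa_2$ the cavity field follows as $c_2=-(2d+L)/\sqrt{\kappa_2}$, and the output is $b=-(d+L)$.

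We now specify the drive. Let $\rho=(1-r)/(1+r)$ and $\sigma=\sqrt{t_1/t_2}$. Choose a gain $y>0$ and a bandwidth $0<\kappa<2\omega$, and set
\begin{gather}
\alpha_1^2=\frac{\kappa y}{\rho\sigma},\qquad
\alpha_2^2=\frac{\kappa\sigma}{\rho y},\qquad
\Omega^2=\omega^2-\frac{\kappa^2}{4},\nonumber\\
\mu_\pm=\frac12\sqrt{\frac{\omega}{\Omega}}
\left[\alpha_1+\frac{\alpha_2}{\omega}\Bigl(\frac{i\kappa}{2}\pm\Omega\Bigr)\right].
\label{drive}
\end{gather}
Define canonical quadratures $u,v$ by
\be
\sqrt2\,s=\sqrt{\frac{\Omega}{\omega}}\,u+i\sqrt{\frac{\omega}{\Omega}}\Bigl(v-\frac{\kappa u}{2\omega}\Bigr).
\ee
Then $L=(\alpha_1u+i\alpha_2v)/\sqrt2$ and, up to a constant, $\Omega s^\dagger s=\frac{\omega}{2}(u^2+v^2)-\frac{\kappa}{4}(uv+vu)$. The atoms therefore obey
\begin{align}
\dot u&=\omega v-\tfrac12\kappa u-\alpha_2\bigl(X_d+\tfrac12\alpha_1u\bigr),\nonumber\\
\dot v&=-\omega u+\tfrac12\kappa v-\alpha_1\bigl(P_d+\tfrac12\alpha_2v\bigr).
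\end{align}
The term $uv+vu$ plays the part that intracavity squeezing plays in suppressing Stokes scattering \cite{intracavity}. The imbalance $\alpha_1\neq\alpha_2$ is analogous to injected squeezing \cite{clark,zheng}. Here the Raman drive produces both effects, and no source of squeezed light is needed.

To close the loop we insert $b=-(d+L)$ in Eqs.~(\ref{Xd}) and (\ref{Pd}), which gives
\begin{align}
X_b&=-\frac{\alpha_1u}{1+r}-\sqrt\rho\,X_w,\nonumber\\
X_d+\tfrac12\alpha_1u&=\tfrac12\rho\alpha_1u+\sqrt\rho\,X_w,\nonumber\\
P_d+\tfrac12\alpha_2v&=\tfrac12\rho\alpha_2v+\sqrt\rho\,\bigl(P_w+2\sqrt S\,x\bigr).
\end{align}
Using $\rho\alpha_1\alpha_2=\kappa$, $t_1\Gamma_L=\sigma^2(1-r^2)S$ and $\sigma r=t_1$, we find
\begin{align}
\dot p={}&-\omega x-2\sigma\sqrt{\rho S}\,\alpha_1u\nonumber\\
&+2\sqrt S\,(1-\sigma)X_w+2\sqrt D\,X_f,\nonumber\\
\dot u={}&\omega v-\kappa u-\sqrt\rho\,\alpha_2X_w,\nonumber\\
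\dot v={}&-\omega u-\sqrt\rho\,\alpha_1\bigl(P_w+2\sqrt S\,x\bigr).
\label{closed}
\end{align}
The spin mode needs no separate cooling laser. The light lost from the link damps it at the rate $\kappa$ and carries away the entropy.

These equations can be solved without a rotating-wave or adiabatic approximation for the atoms or the sphere. With $z=d/dt$ and $Z=z^2+\omega^2$, eliminating $p$, $u$ and $v$ gives
\begin{align}
\Delta(z)\,x=2\omega\Bigl\{&\sqrt S\,[(1-\sigma)Z+\kappa z]X_w+\sqrt S\,\omega\kappa y\,P_w\nonumber\\
&+\sqrt D\,(Z+\kappa z)X_f\Bigr\},
\label{transfer}
\end{align}
where
\be
\Delta(z)=Z(Z+\kappa z)-h\omega^4,\qquad h=\frac{4Sy\kappa}{\omega^2}.
\ee
In units with $\omega=1$ we have $\Delta=z^4+\kappa z^3+2z^2+\kappa z+1-h$. Its nontrivial Hurwitz determinants are $\kappa$ and $\kappa^2h$, so the loop is stable precisely when $0<h<1$.

The steady state involves the integrals $I_j=\int\nu^{2j}|\Delta(i\nu)|^{-2}d\nu/2\pi$. Here $I_j$ is the variance of the $j$th derivative of the stationary process $g$ for which $\Delta(z)g$ is white noise of unit density. Multiplying that equation by $g$ and by its first three derivatives, and averaging, gives
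\begin{gather}
I_2-2I_1+(1-h)I_0=0,\qquad I_1=I_2,\nonumber\\
I_3-2I_2+(1-h)I_1=0,\qquad \kappa(I_3-I_2)=\tfrac12 .
\end{gather}
Hence $I_1=I_2=1/(2\kappa h)$, $I_0=I_1/(1-h)$ and $I_3=(1+h)I_1$.

Since $p=\dot x$ in these units, $2n+1=\av{x^2+p^2}$ is the integral of the spectrum of $x$ with weight $1+\nu^2$. At $z=i\nu$ the quantity $Z$ is real and $\kappa z$ is imaginary, so they do not interfere. With $J=(2-h)/[2(1-h)]$, the terms $Z$, $\kappa z$ and $\kappa$ in Eq.~(\ref{transfer}) have weighted integrals
\begin{gather}
I_0-I_1-I_2+I_3=J/\kappa,\nonumber\\
\kappa^2(I_1+I_2)=\kappa/h,\qquad \kappa^2(I_0+I_1)=J\kappa/h .
\label{weights}
\end{gather}
Adding the three independent noises and restoring $\omega$, we obtain the steady-state phonon number
\be
2n_{\rm ss}+1=\frac{1+\varepsilon}{2y}+J\left(\frac y2+\frac{2D'}{\kappa}\right),
\label{nss}
\ee
where $D'=D+(1-\sigma)^2S=\Gamma_0+\rho\Gamma_L$.

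Now take $y=\sqrt{1+\varepsilon}$ and $\kappa=\omega$, and let $(\Gamma_L+\Gamma_0)/\omega\to0$ at fixed $\eta$, $t_1$ and $t_2$. Then $J\to1$ and $D'/\kappa\to0$, so that
\be
n_{\rm ss}\to n_* .
\label{attain}
\ee
The atoms thus reach the value in Eq.~(\ref{nstar}) for every link.

At finite heating rate, let $\delta=4\sqrt{SD'}/\omega$. Eliminating $\kappa$ in favor of $h$ turns Eq.~(\ref{nss}) into $2n_{\rm ss}+1=(1+\varepsilon)/2y+yF/2$, with
\be
F=\frac12+\frac{\delta^2}{h}+\frac{1+\delta^2}{2(1-h)} .
\ee
The minimum lies at $h/(1-h)=\delta\sqrt{2/(1+\delta^2)}$ and $y=\sqrt{(1+\varepsilon)/F}$, where
\be
(2n_{\rm ss}+1)^2=(1+\varepsilon)\Bigl[1+\delta\sqrt{2+2\delta^2}+\tfrac32\delta^2\Bigr].
\label{nopt}
\ee
For a symmetric link ($t_1=t_2$) this optimum has $\kappa^2/\omega^2=(h^2F/\delta^2)\,\varepsilon/(1+\varepsilon)<2$, so it always satisfies the requirement $\kappa<2\omega$.

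Example parameters are given in Table~\ref{table1}. From Ref.~\cite{ranjit} we take $\omega=2\pi\times45$ kHz and a cavity of length 5 cm, finesse $\mathcal F=400$ and waist $w_c=5$ $\mu$m at a wavelength $2\pi/k=780.74$ nm. We also take its gas heating rates at $10^{-10}$ Torr and room temperature, which are $2\pi\times28$ Hz and $2\pi\times9$ Hz for the two spheres. As in that work we treat the spheres as point dipoles with polarizability factor $\chi=1/4$, which is only approximate for the larger one.

We replace the tweezer by a standing wave of wavelength $\lambda_t=1550$ nm along the cavity axis. For a sphere of volume $V$ its recoil heating rate is $(4\pi^2/5)\chi(V/\lambda_t^3)\,\omega$ \cite{chang}, or $2\pi\times12.5$ Hz and $2\pi\times337$ Hz. The ratio of cavity to free-space scattering at an antinode is $C=24\mathcal F/(\pi k^2w_c^2)=1.89$ \cite{tanji}. A fraction $2/5$ of the free-space recoil lies along the cavity axis, so the pump adds $2\Gamma_L/(5C)=0.212\,\Gamma_L$ to $\Gamma_0$. This limits $\eta$ to $0.825$. The peak trap intensity is about $4\times10^9$ W/m$^2$, and the pump intensity is below $2\times10^9$ W/m$^2$ in every row. For the first row the atomic settings are $\Omega=2\pi\times44.0$ kHz, $\alpha_1\alpha_2=2\pi\times356$ kHz and $|\mu_-/\mu_+|=0.11$, corresponding to $\kappa=2\pi\times18.7$ kHz.

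\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
Diameter & $t_1=t_2$ & $\Gamma_L/2\pi$ (Hz) & $\eta$ & $\varepsilon$ & $\delta$ & $n_{\rm ss}$ & $n_*$ & $n_{\rm ph}$ & $n_{\rm pas}$\\
\hline
100 nm & 0.9 & 200 & 0.71 & 0.099 & 0.026 & {\bf 0.034} & 0.024 & 0.115 & 0.025\\
100 nm & 0.8 & 400 & 0.76 & 0.191 & 0.035 & {\bf 0.059} & 0.046 & 0.140 & 0.048\\
100 nm & 0.4 & 700 & 0.79 & 1.467 & 0.036 & {\bf 0.306} & 0.285 & 0.376 & 0.367\\
300 nm & 0.9 & 600 & 0.56 & 0.178 & 0.106 & {\bf 0.087} & 0.043 & 0.167 & 0.044\\
300 nm & 0.8 & 1000 & 0.64 & 0.301 & 0.108 & {\bf 0.117} & 0.070 & 0.192 & 0.075\\
300 nm & 0.4 & 2000 & 0.72 & 1.709 & 0.111 & {\bf 0.392} & 0.323 & 0.419 & 0.427\\
\end{tabular}
\end{ruledtabular}
\caption{\label{table1} Phonon number $n_{\rm ss}$ of the atomic loop, from Eq.~(\ref{nopt}). The last three columns are lower bounds for the same sphere, trap and link. They apply to any coolant ($n_*$), to conventional sympathetic cooling and phase-sensitive feedback ($n_{\rm ph}$), and to passive loops ($n_{\rm pas}$).}
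\end{table*}

The table assumes an ideal spin mode. Spontaneous scattering that heats this mode at a rate $\Gamma_s$ can be modeled by independent white noises of density $\Gamma_s$ in the equations for $u$ and $v$. By Eq.~(\ref{weights}) they add $\sigma(1+J)\Gamma_s/2\kappa$ to $n_{\rm ss}$. As an order-of-magnitude estimate, $\Gamma_s\sim\alpha_1\alpha_2/C_{\rm at}$, where $C_{\rm at}$ is the collective cooperativity. The correction is then about $1/(\rho C_{\rm at})$, or $0.002$ for $t_1=t_2=0.9$ and $C_{\rm at}=10^4$. For comparison, $5\times10^7$ Rb atoms in a cavity of finesse 100 and waist 30 $\mu$m have $C_{\rm at}\approx7\times10^5$ before line-strength factors are included.

We have also neglected the round-trip delay $\tau\approx0.1$ $\mu$s, for which $\omega\tau\approx0.03$ and $\alpha_1\alpha_2\tau/4\lesssim0.07$, as well as technical laser noise. The bosonic description of the atoms requires far fewer excitations than atoms. Precooling the sphere to the millikelvin range by ordinary feedback ensures this.

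\section{Lowest phonon number for an arbitrary coolant}
\label{limit}

We now show that no coolant can go below $n_*$. The coolant may be any quantum system that receives $d$ and emits $b$ causally. It may be nonlinear, store light, prepare entangled light, make measurements, and apply forces to the sphere that are computed from the results. We assume that it is initially uncorrelated with the sphere and with the vacuum fields, and that the sphere starts in a thermal state with
\be
n_0\geq\frac{\varepsilon}{2\sqrt{1+\varepsilon}} .
\label{n0}
\ee
This holds whenever $n_0\geq2n_*$. We prove that the phonon number, averaged over any measurement results, satisfies $n(T)\geq n_*$ at every time $T$.

The idea is to displace the sphere in a way that the coolant cannot detect. Hiding a signal in loss modes is a technique of noisy quantum metrology \cite{escher,tsang}, and our use of unequally weighted operator orderings follows quantum estimation theory \cite{holevo}.

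We represent the thermal state as a randomly displaced ground state, $x(0)=x_0+\sqrt{2n_0}\,X_1$ and $p(0)=p_0+\sqrt{2n_0}\,X_2$, where 1 and 2 are auxiliary modes in vacuum. Let $q=(q_1,q_2)^T$ be a classical trajectory driven by a force $\phi(t)$,
\be
\dot q=Aq+\phi\,e_2,\qquad A=\begin{pmatrix}0&\omega\\-\omega&0\end{pmatrix},
\label{traj}
\ee
where $e_1$ and $e_2$ are the unit vectors. Shift the inputs according to
\begin{gather}
X_j\to X_j+\frac{q_j(0)}{\sqrt{2n_0}},\qquad X_f\to X_f+\frac{\phi}{2\sqrt D},\nonumber\\
P_w\to P_w-2\sqrt S\,q_1 .
\label{shift}
\end{gather}
Equations (\ref{pdot})--(\ref{Pd}) are then solved by $x+q_1$ and $p+q_2$ with the same $b$ and $d$. This follows step by step in time. As long as $d$ has been unchanged, so is every operator of the coolant, including its next output. The sphere is then shifted by exactly $q$, and this shift cancels in Eq.~(\ref{Pd}), so the next value of $d$ is unchanged too. Only the causality of the coolant has been used.

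For $0<\beta<1$, let $O_j=P_j-i\beta X_j$ with $j=1,2,f$, and define
\be
G=\int_0^T\!\Bigl[2\sqrt S\,q_1X_w+\frac{\phi\,O_f}{2\sqrt D}\Bigr]dt
+\sum_{j=1}^2\frac{q_j(0)\,O_j}{\sqrt{2n_0}} .
\label{G}
\ee
The part of $G$ that is independent of $\beta$ generates the shift (\ref{shift}). The remainder commutes with $a(T)$, because $P_1$, $P_2$ and $P_f$ appear nowhere in the dynamics. We therefore have the operator identity
\be
i[G,a(T)]=\zeta^\dagger q(T),\qquad \zeta^\dagger=(1,\,i)/\sqrt2 .
\label{identity}
\ee
Both sides are linear in the trajectory, so the identity also holds for complex $q$ and $\phi$.

Taking the expectation value and applying the Cauchy--Schwarz inequality to $\av{Ga}$ and $\av{aG}$ gives, with $n=n(T)$,
\be
|\zeta^\dagger q(T)|\leq\sqrt{n\av{GG^\dagger}}+\sqrt{(n+1)\av{G^\dagger G}} .
\label{CS}
\ee
Since $G$ contains only vacuum inputs, its moments do not depend on the coolant. They are $\av{GG^\dagger}=B_1+(1+\beta)^2B_2$ and $\av{G^\dagger G}=B_1+(1-\beta)^2B_2$, where
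\be
B_1=2S\!\int_0^T\!|q_1|^2dt,\quad
B_2=\frac{|q(0)|^2}{4n_0}+\int_0^T\!\frac{|\phi|^2}{8D}\,dt .
\ee
A second use of the Cauchy--Schwarz inequality, with weights $(1\pm\beta)/2$ on the two terms of Eq.~(\ref{CS}), yields
\be
|\zeta^\dagger q(T)|^2\leq\Bigl(n+\frac{1-\beta}{2}\Bigr)K,
\label{CS2}
\ee
where, with $\Lambda=8S/(1-\beta^2)$,
\be
K=\frac{|q(0)|^2}{n_0}+\int_0^T\Bigl[\Lambda|q_1|^2+\frac{|\phi|^2}{2D}\Bigr]dt .
\ee

It remains to choose the trajectory. Let the real symmetric matrix $W(t)$ solve
\be
\dot W=AW+WA^T+2D\,e_2e_2^T-\Lambda\,We_1e_1^TW,
\label{riccati}
\ee
with $W(0)$ equal to $n_0$ times the identity. This is the Riccati equation of a Kalman--Bucy filter, so its solution exists and is positive definite for all $t\geq0$ \cite{kalman}. Take $\phi=2D\,e_2^TW^{-1}q$, and integrate Eq.~(\ref{traj}) backward from $q(T)=W(T)\zeta$. Differentiation gives
\be
\frac{d}{dt}\bigl(q^\dagger W^{-1}q\bigr)=\Lambda|q_1|^2+\frac{|\phi|^2}{2D},
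\ee
so that $K=\zeta^\dagger W(T)\zeta=\zeta^\dagger q(T)=\frac12{\rm tr}\,W(T)$. Equation (\ref{CS2}) becomes
\be
n+\frac{1-\beta}{2}\geq\frac12{\rm tr}\,W(T)\geq\sqrt{\det W(T)} .
\label{trace}
\ee

Equation (\ref{riccati}) implies, because ${\rm tr}A=0$,
\be
\frac{d}{dt}\det W=W_{11}\,\bigl(2D-\Lambda\det W\bigr).
\label{det}
\ee
If $\det W$ starts at or above $2D/\Lambda=(1-\beta^2)\varepsilon/4$, it therefore never falls below this value. We choose $\beta=1/\sqrt{1+\varepsilon}$, for which $2D/\Lambda=(\beta\varepsilon/2)^2$ and the initial condition is Eq.~(\ref{n0}). Equation (\ref{trace}) then gives
\be
2n(T)+1\geq\beta+\beta\varepsilon=\sqrt{1+\varepsilon},
\label{bound}
\ee
as claimed. Together with Eq.~(\ref{attain}), this shows that $n_*$ is the greatest lower bound on the phonon number for given $\eta$, $t_1$ and $t_2$.

The proof assumes neither weak coupling nor a steady state. It also holds when the trap stiffness, $S$ and $D$ are prescribed functions of time with $D/S\geq\varepsilon$, because Eq.~(\ref{det}) is unchanged and its right side is nonnegative below the threshold. Pulsed state swaps and trap modulation therefore cannot evade the bound.

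\section{Comparison with conventional sympathetic, feedback and cavity cooling}

Feedback cooling with coherent light sends no quantum signal to the sphere and corresponds to $t_1\to0$. Equation (\ref{bound}) then reduces to the familiar detection-efficiency limit $2n+1\geq1/\sqrt{\eta t_2}$ \cite{magrini,tebbenjohanns}. Any forward transmission lowers this limit.

In the linearized theory of conventional sympathetic cooling \cite{vogell,bennett,ranjit}, and in its spin versions with quantum nondemolition coupling \cite{karg19,karg20,schmid}, the atoms respond only to the phase quadrature $P_d$ of the returning light. The same is true of feedback based on a phase measurement, with or without squeezed light \cite{schafermeier}. Our method gives a stronger bound for all such coolants, because $X_w$ can now also be shifted without being noticed.

Write $\ell_1=1-t_1$ and take
\begin{align}
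G=\int^T\!\Bigl[&2i\sqrt S\,q_1(P_w-iX_w)\nonumber\\
&+\frac{\phi-4i\ell_1Sq_1}{2\sqrt D}\,(P_f-iX_f)\Bigr]dt .
\end{align}
This operator shifts $P_w$ as before and shifts the total force in Eq.~(\ref{pdot}) by $\phi$, so Eq.~(\ref{identity}) still holds. We consider a steady state and a trajectory that decays toward the remote past, so no initial term is needed. Since $G$ annihilates the vacuum, Eq.~(\ref{CS}) reads $n\geq|\zeta^\dagger q(T)|^2/\av{GG^\dagger}$.

Choose $q_1=e^{(\lambda-i\theta\omega)(t-T)}$ with $\lambda>0$ and $\theta=\sqrt{1+\lambda^2/\omega^2}$. Then $\phi=-2i\lambda\theta q_1$ and $|\zeta^\dagger q(T)|^2=\theta(1+\theta)\geq2\theta$, which gives
\be
n\geq\frac{2\lambda\theta}{4S+(\lambda\theta+2\ell_1S)^2/D} .
\ee
Setting $\lambda\theta=2S\sqrt{\varepsilon+\ell_1^2}$, we find
\be
n\geq n_{\rm ph}=\frac{\sqrt{\varepsilon+\ell_1^2}-\ell_1}{2} .
\label{nph}
\ee
This bound solves $4n(n+\ell_1)=\varepsilon$, whereas $n_*$ solves $4n(n+1)=\varepsilon$. Hence $n_{\rm ph}>n_*$ for every lossy link with $t_1>0$.

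Every value of $n_{\rm ss}$ in Table~\ref{table1} lies below $n_{\rm ph}$. The gain over the arrangement of Ref.~\cite{ranjit} therefore persists when that arrangement is given the same trap and link, whatever its atom number or laser cooling rate. We note also that the values $0.09$ and $0.41$ of Ref.~\cite{ranjit} come from an adiabatic formula, used where the atom-sphere coupling is comparable to the atomic cooling rate. In the rotating-wave approximation, the omitted term is the sphere's heating rate divided by the atomic cooling rate. Including it raises those values to about $0.4$ and $1.8$.

Next consider a passive, time-independent linear loop with vacuum inputs, such as a remote cavity or a mirror with a delay line \cite{guo}. Its round-trip amplitude $R(\nu)$ satisfies $|R|\leq r$. The unsymmetrized spectrum of the force noise is proportional to
\be
\Gamma_0+\Gamma_L\frac{1-|R(\nu)|^2}{|1-R(\nu)|^2},
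\ee
which lies between $\Gamma_0+\rho\Gamma_L$ and $\Gamma_0+\Gamma_L/\rho$. In a stable loop the position spectrum $S_x(\nu)$ is this function times the squared modulus of the closed-loop susceptibility, which is even in $\nu$. Because $p=\dot x/\omega$, the numbers $n$ and $n+1$ are the integrals of $S_x(\nu)$ and $S_x(-\nu)$ with the same weight $(1-\nu/\omega)^2/2$. It follows that $n/(n+1)\geq(\Gamma_0+\rho\Gamma_L)/(\Gamma_0+\Gamma_L/\rho)$, or
\be
n\geq n_{\rm pas}=\frac{\varepsilon+(1-\sigma)^2}{4\sigma},
\label{npas}
\ee
for any detuning, linewidth, loop phase and delay.

This is the slow-heating limit of Eq.~(\ref{nss}) with the gain fixed at $y=\sigma$. It exceeds $n_*$ unless $\sigma^2=1+\varepsilon$, which never occurs for a symmetric lossy link. The second Raman beam is what frees the gain. For a symmetric link $n_{\rm pas}=n_*(1+n_*)$, so the advantage is small when the losses are small. Indeed, at transmissions of $0.8$ and $0.9$ the finite-rate values in Table~\ref{table1} lie above $n_{\rm pas}$, and for those rows we claim no advantage over an ideal passive loop. At a transmission of $0.4$ they lie below both $n_{\rm pas}$ and $n_{\rm ph}$. This transmission corresponds to a round-trip efficiency of $0.16$, close to the value $0.22$ of the experiment in Ref.~\cite{ernzer}.

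For asymmetric links the advantage over both classes can be arbitrarily large. Let $\eta=t_1=1-\ell$ with $t_2$ fixed. As $\ell\to0$, $n_*$ vanishes in proportion to $\ell$, while $n_{\rm ph}$ vanishes only as $\sqrt\ell$ and $n_{\rm pas}$ remains finite. For example, $\ell=0.01$ and $t_2=0.2$ give $n_*=0.020$, $n_{\rm ph}=0.14$ and $n_{\rm pas}=0.18$.

\section{Discussion}

The lowest phonon number that a remote coolant can produce is fixed by three efficiencies, and a single collective atomic mode with two Raman drives is enough to reach it. Optical memories, entangled light and atomic nonlinearities cannot improve on this limit. Further gains must come from better collection of the scattered light, less background heating or a more transparent link. A resolved-sideband cavity placed directly around the sphere \cite{delic,dania} lies outside the broadband model of Eq.~(\ref{model}), and our bound makes no statement about it.

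The bound holds at any heating rate, but we have shown it to be attained only when heating is slow compared with the trap frequency. At finite rate our loop exceeds it by about $\delta\sqrt{(1+\varepsilon)/8}$ phonons. We have not determined how much of this excess a pulsed or multimode coolant could remove.

Because the derivation uses only Eqs.~(\ref{model}) and (\ref{return}), it applies equally to a sphere coupled through a lens with no cavity, to librational motion, and to tethered oscillators with negligible intrinsic damping. Switching off the pump and Raman beams stops the cooling, which leaves the sphere in a nearly pure state for force sensing or matter-wave interferometry.

\end{document}
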